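\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Legendre restricted isometries via Euler tours]{Restricted isometries from the Legendre symbol\\via Euler tours}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bandeira, Fickus, Mixon and Moreira showed that a matrix of consecutive Legendre symbols, started from a short random seed, has the restricted isometry property with high probability.
We give a short proof that expands a trace and counts the surviving terms as Euler tours.
Its only nonelementary input is Weil's bound for complete character sums; it needs no flat restricted orthogonality, concentration inequality or covering argument.
The same proof removes a factor of $\log^2K$ from the number of rows, where $K$ is the sparsity, and applies to any small-bias sample space.
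\end{abstract}

\maketitle

\section{Introduction}

In 1955, Wigner found the limiting spectrum of a random sign matrix by expanding the traces of its powers and counting closed walks~\cite{Wigner}.
His method asks little of the signs: their products should average to nearly zero unless the factors pair off.
This makes it a natural tool for pseudorandom matrices.
The price is combinatorial, since the walks become hard to count precisely when they are longer than the matrix is wide.
In this paper, we treat a derandomization problem in which the walks are that long, but a rough count is enough.

We call an $M\times N$ matrix $\Phi$ a \textit{$(k,\delta)$-restricted isometry}, or \textit{$(k,\delta)$-RIP}, if
\[
\big|\|\Phi x\|_2^2-\|x\|_2^2\big|\leq\delta\|x\|_2^2
\]
whenever $x$ has at most $k$ nonzero entries.
Such matrices allow sparse signals to be recovered from few measurements~\cite{Candes}.
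Independent random signs give examples with $M=O_\delta(k\log(eN/k))$~\cite{BDDW}.
Explicit constructions lag behind, a recent one reaching $k=M^{2/3-o(1)}$ with $M/N\to0$~\cite{KM}, and so one would like to get by with as few random bits as possible.

Bandeira, Fickus, Mixon and Moreira~\cite{BFMM} proposed spending $H$ bits as follows.
Take a prime $p\geq2^H+MN$, choose a uniform seed $X\in\{0,\ldots,2^H-1\}$, and fill the matrix with Legendre symbols:
\begin{equation}
\label{eq.phi}
\Phi[m,n]:=\frac{1}{\sqrt M}\bigg(\frac{X+M(n-1)+m}{p}\bigg),
\qquad m\in[M],\ n\in[N].
\end{equation}
Here $[M]:=\{1,\ldots,M\}$.
Their main theorem is the following.

\begin{theorem}[Theorem~3.2 in~\cite{BFMM}]
\label{thm.bfmm}
Let $K\geq2$, $N\geq3$ and $0<\delta\leq1$, and take integers
\[
M\geq(C_1/\delta^2)K\log^2K\log N,
\qquad
H\geq C_2K\log((K/\delta)\log K)\log N,
\]
where $C_1$ and $C_2$ are sufficiently large absolute constants.
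For every prime $p$ with $2^H+MN\leq p\leq4\cdot2^H$, the matrix \eqref{eq.phi} is $(2K,\delta)$-RIP with probability $1-O(N^{-2K})$.
\end{theorem}

The condition $p\leq4\cdot2^H$ is missing from the statement in~\cite{BFMM}, but it is used in the proof there, and the statement is false without some upper bound on $p$ (Proposition~\ref{prop.large p}).
Bertrand's postulate supplies an admissible prime whenever $MN\leq2^H$.

Our purpose is to give a simpler proof of this theorem.
The next section describes the existing proofs.
In Section~3, we outline our approach and state a sharper form of Theorem~\ref{thm.bfmm} (Theorem~\ref{thm.main}).
Section~4 derives it from a statement about arbitrary matrices of small bias (Theorem~\ref{thm.bias}), which we prove in Section~5.

\section{Prior work on restricted isometries from few random bits}

The proof in~\cite{BFMM} has three stages.
First, an estimate for incomplete character sums~\cite{MS} shows that the entries of \eqref{eq.phi} have small bias.
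Next, a moment calculation, organized by pairs of perfect matchings, shows that sums over disjoint sets of columns are nearly orthogonal.
Finally, a theorem from~\cite{BFMW,BDFKK} converts this \textit{flat restricted orthogonality} into RIP.
That theorem needs a multiscale argument of its own, and it is responsible for the factor $\log^2K$ in $M$.

A second route goes through the Johnson--Lindenstrauss property.
One shows that $\|\Phi x\|_2^2$ concentrates for each fixed $x$, and then passes to all sparse $x$ by the covering argument of Baraniuk, Davenport, DeVore and Wakin~\cite{BDDW}.
The concentration step survives under limited independence~\cite{CW,KN}.
Rao~\cite{Rao} observed that, for sparse $x$, it also survives under small bias.
For fixed $\delta$, he obtained $O(k\log(N/k))$ rows from $O(k\log(N/k)\log k)$ random bits.
He does not treat the matrix \eqref{eq.phi}, but his argument applies to it once the bias has been estimated, and this is the simplest earlier route to Theorem~\ref{thm.bfmm} that we know.
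It rests on two quoted results that together contain the case of independent signs: the moment form of the Hanson--Wright inequality~\cite{HW} and the covering theorem of~\cite{BDDW}.
We replace both with one elementary count (Lemma~\ref{lem.count}), proved in full below.

Our ingredients have precedents.
Traces of powers were proposed as a way to demonstrate RIP in Section~4 of~\cite{BFMW}, and Nelson and Nguyen~\cite{NelsonNguyen} used them, with a count of multigraphs, for sparse subspace embeddings.
Separating the terms of a moment into those whose factors pair off and those controlled by the bias is a step in both~\cite{BFMM} and~\cite{Rao}.
Bordenave, Caputo, Chafa\"{\i} and Tikhomirov~\cite{BCCT} use cycle decompositions, along with factorial bounds on the number of paths that generate a given graph, to estimate the spectral radius of a random matrix; see also~\cite{Han}.
Finally, summing an even moment over all residues and applying Weil's bound goes back to Davenport and Erd\H{o}s~\cite{DE} and Burgess~\cite{Burgess}, and Weil's bound was used to produce small-bias signs in~\cite{AGHP}.

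\section{Our approach}

We quote one result, which also underlies the incomplete sum estimate used in~\cite{BFMM}:

\begin{theorem}[Weil; see Theorem~5.41 in~\cite{LN}]
\label{thm.weil}
Let $p$ be an odd prime, and let $f\in\mathbb{F}_p[x]$ be monic and not the square of a polynomial.
Then
\[
\bigg|\sum_{x\in\mathbb{F}_p}\bigg(\frac{f(x)}{p}\bigg)\bigg|\leq(\deg f)\sqrt p.
\]
\end{theorem}

The proof proceeds in three steps:
\begin{itemize}
\item[1.]
Bound the number of bad seeds by the number of bad elements in all of $\mathbb{F}_p$, so that only complete sums occur.
\item[2.]
Detect a bad set of $k$ columns by the trace of the $q$th power of its Gram matrix, with the diagonal removed.
Theorem~\ref{thm.weil} disposes of every term whose factors do not pair off.
\item[3.]
Count the remaining terms as Euler tours of colored multigraphs.
\end{itemize}
This gives the following:

\begin{theorem}[Main Result]
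\label{thm.main}
Given $1\leq k\leq N$ and $0<\delta\leq1$, take an even integer $q$ and an integer $M$ such that
\begin{equation}
\label{eq.params}
q\geq2k\log(eN/k),
\qquad
M\geq4000q/\delta^2.
\end{equation}
For every integer $H\geq2q\log_2(6k/\delta)$ and every prime $p\geq2^H+MN$, the matrix \eqref{eq.phi} satisfies
\[
\operatorname{Pr}\big[\Phi\text{ is not $(k,\delta)$-RIP}\big]\leq\frac{p}{2^H}\cdot2e^{-q/2}.
\]
\end{theorem}

To recover Theorem~\ref{thm.bfmm}, take $k=\min\{2K,N\}$ and let $q$ be the least even integer $\geq4K\log N$.
Since $k>e$, the first condition in \eqref{eq.params} holds, and since $K\log N>2$, we have $q\leq5K\log N$.
The number $t:=(K/\delta)\log K$ is at least $2\log2$, and so $6k/\delta\leq18t\leq t^{10}$.
Hence $C_1=42000$ and $C_2=150$ suffice, and the failure probability is at most $8N^{-2K}$.
It remains at most $2N^{-K}$ for primes as large as $N^K2^H$.

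Taking $q$ as small as possible instead allows
\[
M=O\big(\delta^{-2}k\log(eN/k)\big),
\qquad
H=O\big(k\log(eN/k)\log(2k/\delta)\big).
\]
Thus the Legendre matrix attains the parameters that Rao~\cite{Rao} obtained with other small-bias spaces.
We do not improve on those parameters, and we have made no effort to reduce the constants.

The bound in Theorem~\ref{thm.main} deteriorates as $p$ grows.
Some deterioration is unavoidable, by a classical construction of primes with no small nonresidue (cf.~\cite{Salie}):

\begin{proposition}
\label{prop.large p}
Given $M$, $H$ and $N\geq2$, there are infinitely many primes $p$ for which \eqref{eq.phi} fails to be $(2,\delta)$-RIP for every seed and every $\delta<1$.
\end{proposition}

\begin{proof}
Put $L=2^H+MN$.
Dirichlet's theorem gives infinitely many primes $p\equiv1\bmod 8\cdot L!$.
By quadratic reciprocity and its supplement for $2$, every prime up to $L$ is a square modulo such a $p$, and hence so is every member of $[L]$.
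All columns of $\Phi$ are therefore equal.
\end{proof}

The seed $X=0$ shows that Conjecture~3.3 in~\cite{BFMM}, which concerns all sufficiently large primes, also needs a restriction on $p$.

\section{The main result}

Once the seed ranges over all of $\mathbb{F}_p$, some Legendre symbols vanish.
We therefore phrase small bias in a way that permits zero entries:

\begin{definition}
A random matrix $B$ with entries in $[-1,1]$ is \textit{$(r,\varepsilon)$-biased} if
\[
\big|\mathbb{E}\,B[m_1,n_1]\cdots B[m_r,n_r]\big|\leq\varepsilon
\]
whenever some position occurs an odd number of times in the list $(m_1,n_1),\ldots,(m_r,n_r)$.
\end{definition}

Given a real $M\times N$ matrix $B$, let $A$ be the matrix $\frac1MB^\top B$ with its diagonal replaced by zeros.
Write $A_S$ for the principal submatrix indexed by $S\subseteq[N]$, and define
\[
\Delta_k(B):=\max_{|S|=k}\|A_S\|_2,
\]
where $\|\cdot\|_2$ is the spectral norm.
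If every entry of $B$ is $\pm1$, then $A=\frac1MB^\top B-I$.
In that case, $B/\sqrt M$ is $(k,\delta)$-RIP precisely when $\Delta_k(B)\leq\delta$.

\begin{theorem}
\label{thm.bias}
Let $1\leq k\leq N$ and $0<\delta\leq1$, and suppose that $q$ is even and \eqref{eq.params} holds.
If a random $M\times N$ matrix $B$ is $(2q,\varepsilon)$-biased with $\varepsilon\leq(\delta/(ek))^q$, then
\[
\operatorname{Pr}\big[\Delta_k(B)>\delta\big]\leq2e^{-q/2}.
\]
\end{theorem}

We postpone the proof to the next section and first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
For $x\in\mathbb{F}_p$, let $B_x[m,n]$ be the Legendre symbol of $x+M(n-1)+m$.
A product of $2q$ entries of $B_x$ is the Legendre symbol of $f(x)$, where $f$ is a product of $2q$ monic linear factors.
Since $MN<p$, distinct positions give distinct factors.
If some position occurs an odd number of times, then $f$ is not a square, and by Theorem~\ref{thm.weil}, the average of the product over $x\in\mathbb{F}_p$ has absolute value at most
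\[
\frac{2q}{\sqrt p}\leq2^q\,2^{-H/2}\leq\Big(\frac{\delta}{3k}\Big)^q.
\]
Theorem~\ref{thm.bias} now shows that $\Delta_k(B_x)>\delta$ for at most $2pe^{-q/2}$ elements $x\in\mathbb{F}_p$.
The $2^H$ possible seeds are distinct modulo $p$, and since $2^H+MN\leq p$, each of them gives a matrix $B_x$ with entries $\pm1$.
Hence $\Phi=B_X/\sqrt M$ fails to be $(k,\delta)$-RIP for at most $2pe^{-q/2}$ of these seeds.
\end{proof}

Theorem~\ref{thm.bias} also contains the general small-bias theorem of~\cite{BFMM} (Theorem~4.2 there), with its constants.
Recall that random signs are \textit{$\varepsilon$-biased} if the product of every nonempty subcollection has mean at most $\varepsilon$ in absolute value.
A matrix of such signs is $(r,\varepsilon)$-biased for every $r$.
With $k$, $q$ and $t$ chosen as they were after Theorem~\ref{thm.main}, the hypotheses in~\cite{BFMM} read
\[
M=(5760000/\delta^2)K\log^2K\log N,
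\qquad
\varepsilon\leq(150t)^{-40K\log N}.
\]
These imply ours because $q\leq5K\log N$ and $ek/\delta\leq150t$, and we obtain the same bound $2N^{-2K}$ on the failure probability.

\section{Proof of Theorem~\ref{thm.bias}}

Note that \eqref{eq.params} implies $2k\leq q\leq M$.
Fix $S\subseteq[N]$ of size $k$.
By a \textit{walk}, we mean a sequence $w=(i_1,m_1,\ldots,i_q,m_q)$ with $i_v\in S$, $m_v\in[M]$ and $i_v\neq i_{v+1}$ for every $v$, where $i_{q+1}:=i_1$.
Since $A$ has zero diagonal,
\begin{equation}
\label{eq.trace}
\operatorname{Tr}(A_S^q)=\frac{1}{M^q}\sum_w\prod_{v=1}^qB[m_v,i_v]B[m_v,i_{v+1}].
\end{equation}
Call $w$ \textit{even} if every position of $B$ occurs an even number of times in its product.

\begin{lemma}
\label{lem.count}
There are at most $(512qM)^{q/2}$ even walks.
\end{lemma}

\begin{proof}
Given an even walk $w$, draw an edge of color $m_v$ between $i_v$ and $i_{v+1}$ for each $v$, and then forget the order and direction of the steps.
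The result is a loopless edge-colored multigraph $G$ on $S$ with $q$ edges, and $w$ is an Euler tour of $G$.
The position $(m,i)$ occurs in the product for $w$ once for each edge of color $m$ at $i$.
Thus every vertex has even degree in every color.

Write $2d_i$ for the total degree of $i$, so that $\sum_{i\in S}d_i=q$.
There are at most $\binom{q+k-1}{k-1}\leq2^{q+k}$ possibilities for the sequence $(d_i)$.
Fix one, and put $D:=\prod_{i\in S}d_i!$.

\smallskip
\textit{Counting the graphs.}
Since each color class has even degrees, its edges can be partitioned into cycles: follow edges until a vertex repeats, delete the resulting cycle, and continue.
There are no loops, so each cycle has at least two edges (possibly just a parallel pair), and there are at most $q/2$ cycles in all.
List the cycles in nondecreasing order of color, and write down the vertices of each in cyclic order, one cycle after another.
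Then $G$ is determined by
\begin{itemize}
\item
the resulting word of length $q$, in which each $i$ occurs $d_i$ times ($q!/D$ possibilities),
\item
the places in the word where a cycle ends (at most $2^q$ possibilities), and
\item
the colors of the cycles, which form a nondecreasing list of at most $q/2$ members of $[M]$ (at most $\binom{M+q/2}{q/2}$ possibilities).
\end{itemize}

\smallskip
\textit{Counting the tours.}
Given $G$, we specify $w$ by choosing one of $k$ starting vertices and then, at each step, an unused edge at the current vertex.
The walk leaves $i$ exactly $d_i$ times.
Before the $j$th of these departures, it has left and returned $j-1$ times, and so at most $2(d_i-j+1)$ edges at $i$ are unused.
Hence $G$ arises from at most $k\prod_{i\in S}2^{d_i}d_i!=k2^qD$ walks.

\smallskip
When we multiply these counts, $D$ cancels.
The number of even walks is at most
\[
k2^k\cdot8^q\cdot q!\binom{M+q/2}{q/2}
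\leq16^q\cdot\frac{q!}{(q/2)!}\cdot(M+q/2)^{q/2}
\leq16^q(2qM)^{q/2},
\]
where we used $k2^k\leq4^k\leq2^q$ and $q\leq M$.
\end{proof}

Now take expectations in \eqref{eq.trace}.
Each even walk contributes at most $1$ to the sum.
Each of the other walks, of which there are at most $(kM)^q$, contributes at most $\varepsilon$.
Since $512e^2<4000$, this gives
\[
\mathbb{E}\operatorname{Tr}(A_S^q)
\leq\Big(\frac{512q}{M}\Big)^{q/2}+\varepsilon k^q
\leq2\Big(\frac{\delta}{e}\Big)^q.
\]
Because $A_S$ is symmetric and $q$ is even, we have $\|A_S\|_2^q\leq\operatorname{Tr}(A_S^q)$.
Markov's inequality and a union bound over $S$ then yield
\[
\operatorname{Pr}\big[\Delta_k(B)>\delta\big]
\leq\binom Nk\cdot2e^{-q}
\leq2\Big(\frac{eN}{k}\Big)^ke^{-q}
\leq2e^{-q/2},
\]
as claimed. \qed

\end{document}
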